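\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\src}{\mathtt{s}}
\newcommand{\tgt}{\mathtt{t}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gr}{\operatorname{graph}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ob}{\overline{\omega}}

\title{A short proof of the integrability criterion for Poisson quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \'Alvarez's criterion for the integrability of a Poisson structure in terms of its pullback along a surjective submersion. The map that parametrizes the relevant equivalence relation can be inverted by an explicit formula. As a result, the quotient groupoid is obtained with no properness argument, no slices and no separate treatment of the non-Hausdorff case. We also show by an example which hypothesis is needed when the fibers are disconnected.
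\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Poisson manifold need not be the base of a symplectic groupoid \cite{wei}, and the general obstructions \cite{cf1,cf2} can be hard to compute. When the manifold is presented as a quotient $q:S\to M$, it is often easier to integrate the pullback Dirac structure on $S$ and then try to reduce the resulting presymplectic groupoid. Bursztyn, Iglesias-Ponte and Lu \cite{bil} carried this out for principal bundles. The purpose of this note is to simplify the proof of the general criterion, which is due to \'Alvarez \cite[Theorems 1.1 and 3.10]{alv}.

\begin{thm}\label{main}
Let $(M,\pi)$ be a Poisson manifold, $q:S\to M$ a surjective submersion and $L=q^!\gr(\pi)$. The following conditions are equivalent:
\begin{enumerate}
\item $(M,\pi)$ is integrable;
\item there are a presymplectic groupoid $(G,\omega)$ integrating $L$ and a Lie groupoid morphism $\Phi:S\times_MS\to G$ which integrates the inclusion $\ker Tq\subset L$ and satisfies $\Phi^*\omega=0$.
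\end{enumerate}
If the fibers of $q$ are connected, the equation $\Phi^*\omega=0$ follows from the rest of (2). Moreover, for any $(G,\omega,\Phi)$ as in (2), the quotient of $G$ by the relation
\begin{equation}\label{rel}
g\sim\Phi(h)\,g\,\Phi(h'),\qquad h,h'\in S\times_MS,
\end{equation}
is a symplectic groupoid integrating $(M,\pi)$, and its symplectic form pulls back to $\omega$.
\end{thm}

The equation $\Phi^*\omega=0$ is part of the precise statement \cite[Theorem 3.10]{alv}, but it is not written in the introductory version \cite[Theorem 1.1]{alv}. For connected fibers the two versions agree. For disconnected fibers the equivalence is false without it, as we show in Example \ref{exa}.

The main difficulty is to make the quotient into a Lie groupoid, since $G$ need not be Hausdorff. In \cite{alv} the relation \eqref{rel} is parametrized by a proper injective immersion, which settles the Hausdorff case. In the general case the quotient is covered by slices, whose smooth structures are shown to be independent of all choices, and properness is used again to separate points in the source fibers. The Lie algebroid of the quotient is then identified, and $\omega$ is reduced using a description of its kernel taken from \cite{bil}. Slices are also the method of \cite{bil} and of the later paper \cite{alv2}. A related correspondence between Morita fibrations and free proper subgroupoids is \cite[Proposition 6.1.2]{dhf}; see also \cite{mz} for quotients by submersion groupoids in a categorical setting.

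Our observation is that in \eqref{rel} the arrows $h$ and $h'$ can be read off from the endpoints of the two related arrows. So the parametrization of \cite{alv} is an embedding whether or not $G$ is Hausdorff, and the slices are unnecessary. The same formula inverts the map from $G$ to the pullback of its quotient, which appears in \cite{alv} as a homeomorphism, and shows that $\omega$ descends. After this, both implications of Theorem \ref{main} follow from one pointwise computation. We need neither the kernel of $\omega$ nor any calculation with Lie brackets.

Section \ref{sec:pre} lists the standard facts that we use. The theorem is proved in \S\ref{sub:quo} and \S\ref{sub:dir}. In \S\ref{sub:com}, which is not needed for the proof, we discuss general Lie algebroids and disconnected fibers.

\section{Preliminaries}\label{sec:pre}

\subsection{Lie groupoids and quotients}
Manifolds of arrows may be non-Hausdorff, while bases are Hausdorff. We write $\src,\tgt$ for the source and target of any groupoid, $gh$ is defined when $\src(g)=\tgt(h)$, and $G^{(2)}$ is the manifold of composable pairs.

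The source fibers of a Lie groupoid are usually required to be Hausdorff, but this is automatic \cite[Proposition 2.8]{tu}. Indeed, in $\src^{-1}(m)\times\src^{-1}(m)$ the set where $\tgt(g)=\tgt(h)$ is closed, and the diagonal is the preimage of the closed point $1_m$ under the map $(g,h)\mapsto g^{-1}h$ on this set.

If $p$ is a surjective submersion, then $p^*$ is injective on forms, and a map $f$ is smooth, or a submersion, whenever $f\circ p$ is. We also use \emph{Godement's criterion} \cite[5.9.5]{bou}, \cite[Part II, Ch.~III, \S12]{ser}: if an equivalence relation $R$ on a manifold $X$ is an embedded submanifold of $X\times X$ and $\pr_2:R\to X$ is a submersion, then $X/R$ has a unique smooth structure for which $X\to X/R$ is a submersion. Neither $X$ nor $X/R$ is required to be Hausdorff; the criterion is applied to groupoids in this form in \cite{gl}. Remark \ref{rem:atlas} shows how to do without it.

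Throughout, $q:S\to M$ is a surjective submersion. In the \emph{submersion groupoid} $S\times_MS$, the pair $(x,y)$ is an arrow from $y$ to $x$. The \emph{pullback} of a Lie groupoid $K\rightrightarrows M$ is
\[ q^!K=\{(x,k,y)\in S\times K\times S: q(x)=\tgt(k),\ q(y)=\src(k)\}\rightrightarrows S, \]
with product $(x,k,y)(y,l,z)=(x,kl,z)$. It comes with two morphisms,
\[ Q:q^!K\to K,\quad Q(x,k,y)=k,\qquad\text{and}\qquad \Phi_K(x,y)=(x,1_{q(x)},y). \]

\subsection{Dirac structures and presymplectic groupoids}
A 2-form $\omega$ on $G\rightrightarrows S$ is \emph{multiplicative} if
\begin{equation}\label{mult}
(f_1f_2)^*\omega=f_1^*\omega+f_2^*\omega
\end{equation}
for all pointwise composable smooth maps $f_1,f_2$ into $G$. It suffices to check this for the two projections of $G^{(2)}$. Such a form pulls back to zero on the units and changes sign under inversion. For $g\in G$ put
\[ \mathfrak F_g(\omega)=\{T\tgt(v)\oplus\xi: v\in T_gG,\ \xi\in T^*_{\tgt(g)}S,\ i_v\omega=\tgt^*\xi\}. \]
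If $\omega$ is closed and multiplicative, $(G,\omega)$ is a \emph{presymplectic groupoid integrating} a Dirac structure $L$ on $S$ when
\begin{itemize}
\item[(P1)] $\dim G=2\dim S$;
\item[(P2)] $\ker\omega\cap\ker T\src\cap\ker T\tgt=0$;
\item[(P3)] $\mathfrak F_g(\omega)=L_{\tgt(g)}$ for all $g\in G$.
\end{itemize}
In this case $\Lie(G)=\ker T\src|_S$ is identified with $L$, as a Lie algebroid, by
\begin{equation}\label{ident}
a\mapsto T\tgt(a)\oplus(i_a\omega)|_{TS},
\end{equation}
see \cite{bcwz}. A symplectic groupoid integrating $\pi$ is a presymplectic groupoid integrating $\gr(\pi)=\{\pi^\sharp\alpha\oplus\alpha\}$ whose form is nondegenerate. The cotangent Lie algebroid of $\pi$ is integrable if and only if such a groupoid exists \cite{mx}.

The pullback of a Dirac structure $E$ on $M$ is defined pointwise by
\[ q^!E=\{X\oplus q^*\alpha: Tq(X)\oplus\alpha\in E\}. \]
The same formula applies to any subspace $W\subset T_{q(x)}M\oplus T^*_{q(x)}M$. Since $T_xq$ is onto, $q^!W$ determines $W$.

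\section{Proof of the main result}

\subsection{The quotient groupoid}\label{sub:quo}
We first show that pullback groupoids are the only ones that receive the submersion groupoid.

\begin{prop}\label{quo}
Let $G\rightrightarrows S$ be a Lie groupoid and $\Phi:S\times_MS\to G$ a morphism covering the identity. Let $Q:G\to K$ be the quotient by \eqref{rel}. Then $K$ is a Lie groupoid over $M$, and
\[ (\tgt,Q,\src):G\to q^!K \]
is an isomorphism of Lie groupoids taking $\Phi$ to $\Phi_K$. If $\omega$ is a closed multiplicative 2-form on $G$ with $\Phi^*\omega=0$, then $\omega=Q^*\ob$ for a unique closed multiplicative 2-form $\ob$ on $K$.
\end{prop}

\begin{proof}
Let $P\subset S\times G\times S$ be defined by $q(x)=q(\tgt g)$ and $q(y)=q(\src g)$. As $q$ is a submersion, $P$ is an embedded submanifold and the projection $p:P\to G$ is a submersion. Define
\[ \mu:P\to G,\qquad \mu(x,g,y)=\Phi(x,\tgt g)\,g\,\Phi(\src g,y). \]
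Because $\Phi$ is a morphism, \eqref{rel} is an equivalence relation $R$, and the class of $g$ consists of the arrows $\mu(x,g,y)$. Note that
\begin{equation}\label{key}
\tgt\,\mu(x,g,y)=x,\qquad \src\,\mu(x,g,y)=y.
\end{equation}

\emph{Step 1: $K$ is a manifold.} The map $(\mu,p):P\to G\times G$ has image $R$. By \eqref{key}, its composite with the smooth map
\[ G\times G\to S\times G\times S,\qquad (g',g)\mapsto(\tgt g',g,\src g'), \]
is the inclusion of $P$. So $(\mu,p)$ is an injective immersion whose inverse is continuous, that is, an embedding. It identifies $\pr_2:R\to G$ with the submersion $p$. By Godement's criterion, $K$ is a manifold and $Q$ is a submersion.

\emph{Step 2: $G$ is a pullback.} The submersions $q\circ\tgt$ and $q\circ\src$ are constant on classes, so they descend to submersions $\tgt,\src:K\to M$. These define the manifold $q^!K$. By \eqref{key}, each class contains exactly one arrow with prescribed endpoints in the appropriate $q$-fibers. Thus $(\tgt,Q,\src):G\to q^!K$ is a smooth bijection, with inverse
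\[ (x,Q(g),y)\mapsto\mu(x,g,y). \]
The inverse is smooth, because $(x,g,y)\mapsto(x,Q(g),y)$ is a surjective submersion $P\to q^!K$.

\emph{Step 3: $K$ is a Lie groupoid.} By Step 2, every composable string in $K$ lifts to one in $G$. For $(g,h)\in G^{(2)}$ we have
\begin{gather*}
\mu(x,g,y)\,\mu(y,h,z)=\mu(x,gh,z),\\
\mu(x,g,y)^{-1}=\mu(y,g^{-1},x),\qquad \mu(x,1_z,y)=\Phi(x,y).
\end{gather*}
Hence the operations $Q(g)Q(h)=Q(gh)$, $Q(g)^{-1}=Q(g^{-1})$ and $1_{q(x)}=Q(1_x)$ are well defined and inherit the groupoid axioms, and $(\tgt,Q,\src)$ is an isomorphism taking $\Phi$ to $\Phi_K$. It identifies $G^{(2)}\to K^{(2)}$ with the projection $(x,k,y,l,z)\mapsto(k,l)$. This is a surjective submersion, as are $Q$ and $q$, so the three operations are smooth.

\emph{Step 4: $\omega$ descends.} The map $\mu$ is a product of three maps, of which the outer two factor through $\Phi$. So \eqref{mult} gives $\mu^*\omega=p^*\omega$, that is, $\pr_1^*\omega=\pr_2^*\omega$ on $R$. If $\sigma$ is a local section of $Q$, then $(\sigma\circ Q,\mathrm{id})$ takes values in $R$, and therefore $Q^*\sigma^*\omega=\omega$. Since $Q^*$ is injective, the forms $\sigma^*\omega$ glue to the unique form $\ob$ with $Q^*\ob=\omega$. It is closed and multiplicative because these identities hold after pullback to $G$ and $G^{(2)}$.
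\end{proof}

\begin{rema}\label{rem:atlas}
For readers who prefer not to quote Godement's criterion, here is an atlas on $K$ made of slices as in \cite{alv,bil}. Let $\sigma:U\to S$ and $\tau:V\to S$ be local sections of $q$. Varying $x,y$ in \eqref{key} shows that the image of $T(\tgt,\src)$ contains $\ker Tq\times\ker Tq$. So $G_{\sigma\tau}=(\tgt,\src)^{-1}(\sigma(U)\times\tau(V))$ is a submanifold, by transversality. By \eqref{key}, $Q$ maps it bijectively onto $\tgt^{-1}(U)\cap\src^{-1}(V)\subset K$. In this chart $Q$ is the smooth map $g\mapsto\mu(\sigma q\tgt(g),g,\tau q\src(g))$, and the changes of chart are restrictions of these maps. Every arrow lies in some $G_{\sigma\tau}$, so $Q$ has a local section through every point and is a submersion.
\end{rema}

\subsection{The case of Dirac structures}\label{sub:dir}
The next lemma serves for both implications of Theorem \ref{main}. Its ``only if'' part is well known, see \cite{xu,bil}.

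\begin{lem}\label{lin}
Let $\ob$ be a closed multiplicative 2-form on $K\rightrightarrows M$ and let $E$ be a Dirac structure on $M$. Then $(K,\ob)$ is a presymplectic groupoid integrating $E$ if and only if $(q^!K,Q^*\ob)$ is a presymplectic groupoid integrating $q^!E$.
\end{lem}

\begin{proof}
Put $\omega=Q^*\ob$, which is closed and multiplicative. A tangent vector at $g=(x,k,y)$ is a triple $(X,v,Y)$ with $Tq(X)=T\tgt(v)$ and $Tq(Y)=T\src(v)$, and every $v\in T_kK$ occurs. We compare the three conditions.

For (P1), we have $\dim q^!K-2\dim S=\dim K-2\dim M$. The intersection in (P2) for $q^!K$ consists of the vectors $(0,v,0)$ with $v$ in the corresponding intersection for $K$. For (P3), the equation $i_{(X,v,Y)}\omega=\tgt^*\xi$ says that
\[ \ob(v,v')=\xi(X')\qquad\text{for all }(X',v',Y'). \]
Taking $(X',0,0)$ with $X'\in\ker Tq$ forces $\xi=q^*\alpha$ for some $\alpha$, and the equation then becomes $i_v\ob=\tgt^*\alpha$. Hence $\mathfrak F_g(\omega)=q^!\mathfrak F_k(\ob)$. This equals $(q^!E)_x$ exactly when $\mathfrak F_k(\ob)=E_{q(x)}$.
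\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (1) holds and let $(K,\ob)$ be a symplectic groupoid integrating $\pi$. By Lemma \ref{lin}, $(q^!K,Q^*\ob)$ integrates $L$. The map $Q\circ\Phi_K$ factors through the units, so $\Phi_K^*Q^*\ob=0$. For $X\in\ker Tq$ we have $T\Phi_K(X,0)=(X,0,0)$, which \eqref{ident} sends to $X\oplus0$. This proves (2).

Suppose that (2) holds. Proposition \ref{quo} identifies $(G,\omega)$ with $(q^!K,Q^*\ob)$, where $K$ is the quotient by \eqref{rel}. By Lemma \ref{lin}, $(K,\ob)$ is a presymplectic groupoid integrating $\gr(\pi)$. If $v\in\ker\ob$, then $T\tgt(v)\oplus0\in\gr(\pi)$ by (P3), so $T\tgt(v)=0$. Inversion preserves $\ker\ob$, so $T\src(v)=0$ too, and $v=0$ by (P2). Thus $\ob$ is symplectic. This proves (1) and the last assertion.

Finally, let the $q$-fibers be connected and assume (2) except for the vanishing of $\beta=\Phi^*\omega$. We show that $\beta=0$, by the usual uniqueness argument for multiplicative forms \cite{bcwz}. Let $X\in\ker T_xq$. Since \eqref{ident} sends $T\Phi(X,0)$ to $X\oplus0$, we have $\beta((X,0),(Z,Z))=0$ for all $Z\in T_xS$. Over the product $(x,y)=(x,x)(x,y)$, tangent vectors factor as $(X,0)=(X,0)(0,0)$ and $(Z,W)=(Z,Z)(Z,W)$. So multiplicativity gives
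\[ \beta_{(x,y)}((X,0),(Z,W))=\beta_{(x,x)}((X,0),(Z,Z))=0. \]
Thus $\beta$ is a closed form annihilated by $\ker T\src$. The source fibers are connected, so $\beta=\src^*\gamma$ for a form $\gamma$ on $S$. Pulling back to the units gives $\gamma=0$.
\end{proof}

\subsection{Two complements}\label{sub:com}
Proposition \ref{quo} also yields the version for Lie algebroids, \cite[Theorem 3.2]{alv}, when the fibers are connected. Recall from \cite{hm} that the pullback of a Lie algebroid $A$ with anchor $\mathtt a$ is $q^!A=\{X\oplus a:Tq(X)=\mathtt a(a)\}$, and that $\Lie(q^!K)=q^!\Lie(K)$. Under this identification $\Lie(\Phi_K)$ is the inclusion of $\ker Tq$.

\begin{coro}\label{alg}
Let the fibers of $q$ be connected. A Lie algebroid $A$ over $M$ is integrable if and only if $\ker Tq\subset q^!A$ integrates to a morphism $\Phi:S\times_MS\to G$ for some integration $G$ of $q^!A$. In that case the quotient $K$ of $G$ by \eqref{rel} integrates $A$.
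\end{coro}

\begin{proof}
Necessity follows from the facts just recalled. Conversely, Proposition \ref{quo} gives an isomorphism $q^!A\cong q^!\Lie(K)$ over $S$ that is the identity on $V=\ker Tq$. So it suffices to recover $A$ from the pair $(q^!A,V)$. Write a section in a local frame of $A$ as $e=X\oplus\sum f_i\,q^*a_i$. For $Y\in\Gamma(V)$,
\[ [Y\oplus0,e]=[Y,X]\oplus\textstyle\sum Y(f_i)\,q^*a_i. \]
As the fibers are connected, the normalizer $\mathcal N$ of $\Gamma(V)$ consists of the sections $X\oplus q^*a$ with $a\in\Gamma(A)$. The map $X\oplus q^*a\mapsto a$ is onto and preserves brackets. It therefore identifies $\mathcal N/\Gamma(V)$ with $\Gamma(A)$ as a Lie algebra and as a $C^\infty(M)$-module, and the Leibniz rule determines the anchor.
\end{proof}

The following example shows that, for disconnected fibers, one cannot drop the equation $\Phi^*\omega=0$ from Theorem \ref{main}. Taking $A=T^*M$, it also shows that Corollary \ref{alg} fails without the connectedness assumption, which is not made in \cite[Theorem 3.2]{alv}.

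\begin{exa}\label{exa}
Let $M=\mathbb S^2\times\mathbb R$, with coordinate $u$ on $\mathbb R$ and area form $\omega_0$ on $\mathbb S^2$. Put $f=1+u^2$ and define $\pi$ by
\[ \gr(\pi)=\{X\oplus(f\,i_X\omega_0+b\,du):X\in T\mathbb S^2,\ b\in\mathbb R\}. \]
The area of the leaves is nonconstant and has a critical point, so $\pi$ is not integrable \cite{cafe,cf2}.

Let $N$ be the disjoint union of two open discs covering $\mathbb S^2$ and let $q:S=N\times\mathbb R\to M$ be the resulting surjective local diffeomorphism. On $N$ we have $\omega_0=d\theta$ for some 1-form $\theta$. Let $G=N\times N\times\mathbb R^2$, where $(x,y,u,\lambda)$ is an arrow from $(y,u)$ to $(x,u)$ and the $\lambda$'s add under multiplication. Write $\theta_i=\pr_i^*\theta$. The 1-form $f(\theta_1-\theta_2)+\lambda\,du$ is multiplicative, and its differential
\[ \omega=f(d\theta_1-d\theta_2)+\eta\wedge du,\qquad \eta=d\lambda-f'(\theta_1-\theta_2), \]
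is symplectic. If $v$ has components $X,Y$ along $N\times N$, then
\[ i_v\omega=f\,i_Xd\theta_1-f\,i_Yd\theta_2+\eta(v)\,du-du(v)\,\eta. \]
This is of the form $\tgt^*\xi$ exactly when $du(v)=0$ and $Y=0$, while $X$ and $\eta(v)$ are arbitrary. Hence $(G,\omega)$ integrates $L=q^!\gr(\pi)$. The morphism $\Phi((x,u),(y,u))=(x,y,u,0)$ integrates the inclusion of $\ker Tq=0$. So all of condition (2) holds except for the last equation: here $\Phi^*\omega=f'\,du\wedge(\theta_1-\theta_2)$, which is nonzero because $\omega_0$ is not exact on $\mathbb S^2$.
\end{exa}

\end{document}
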